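# Counterexamples to the Adem–Ge–Pan–Petrosyan conjecture from the singular set

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=\langle x\rangle$ be cyclic of order $m$, let $L$ be a $\mathbb ZG$-lattice of rank $n$, and put $\Gamma_L=L\rtimes G$. For a second $\mathbb ZG$-lattice $A$, write
$$E^k(L;A)=\bigoplus_{i+j=k}H^i(G;\Lambda^jL^*\otimes A).$$
This is the total degree $k$ part of the $E_2$-page of the Lyndon–Hochschild–Serre spectral sequence. Call $(L,A)$ **good** if $H^k(\Gamma_L;A)\cong E^k(L;A)$ for all $k$, and **bad** otherwise. We omit $A$ when $A=\mathbb Z$.

**Known results.** Adem, Ge, Pan and Petrosyan conjectured that every $L$ is good, and proved this for square-free $m$ [AGPP, 5.2 and 4.2].

Langer and Lück [LL] proved the conjecture for actions that are free away from the origin. They disproved it for $n=6$, $m=4$, by computing a differential $d_2$ through Charlap–Vasquez classes, and deduced counterexamples whenever $4\mid m$. They also showed that $d_2=0$ when $4\nmid m$.

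Petrosyan and Putrycz [PP] found a counterexample in the least possible dimension, $4$. They listed all counterexamples up to dimension $5$, and found one with $m=9$ in dimension $8$. Their proof builds free resolutions by Wall's method and computes Smith normal forms. The list comes from running this algorithm on a computer classification of crystallographic groups.

**Results.** Write $\mathbb Z_q=\mathbb Z/q$, let $\mathbb Z^-$ be the sign lattice, and let $\Phi_q$ be the cyclotomic polynomial. For $m=4$ put
$$D=\{(a,b,c,d)\in\mathbb Z^4: a+b+c+d\text{ even}\},\qquad x(a,b,c,d)=(-b,a,-c,d),$$
$$B=\mathbb Z[x]/\big((x^2+1)(x-1)\big),\qquad R=\mathbb Z[x]/(x^2-1).$$
For $m=8$ put $P^\pm=\mathbb Z[x]/\big((x^4+1)(x\mp1)\big)$.

**Theorem 1.** *We have*
$$H^k(\Gamma_D)=\begin{cases}\mathbb Z&k=0,1,\\ \mathbb Z\oplus\mathbb Z_4\oplus\mathbb Z_2&k=2,3,\\ \mathbb Z_4^2&k\ge4\text{ even},\\ \mathbb Z_2^4&k\ge5\text{ odd},\end{cases}$$
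*whereas $E^k(D)=\mathbb Z_4\oplus\mathbb Z_2^3$ for all $k\geq4$. So the conjecture is false.*

**Theorem 2.** *For every prime $p$ there is a bad faithful lattice of rank $p^2$ with $m=p^2$. A bad faithful lattice exists for a given $m$ if and only if $m$ is not square-free.*

**Theorem 3.** *The bad faithful lattices of rank at most $5$ are exactly the following eight.*

- *Rank $4$, $m=4$: $D$ and $B\oplus\mathbb Z^-$.*
- *Rank $5$, $m=4$: the sum of either of these with $\mathbb Z$ or $\mathbb Z^-$, and $B\oplus R$.*
- *Rank $5$, $m=8$: $P^-$.*

**Theorem 4.** *There is a bad faithful lattice of rank $8$ with $m=9$. The two Calabi–Yau lattices left open in [AGPP, §6], namely $P^-\oplus\mathbb Z^-$ and $\mathbb Z[x]/(\Phi_3\Phi_{12})$, are bad.*

**What is new.** The statements of Theorems 1, 3 and 4 are from [PP]. The proofs are new, and use no resolution over $\mathbb Z\Gamma_L$, no characteristic classes and no computer. The disproof in dimension $4$ takes about ten lines (§3.1). To my knowledge, Theorem 2 is new apart from the cases $4\mid m$ and $m=9$.

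I do not recompute the cohomology tables in [PP] for lattices other than $D$. The later journal version of [PP] extends the computer enumeration to dimension $6$, and that extension is not treated here.

The method is to read high-degree cohomology off the singular set of a torus. This is classical [Br, Ch. VII], and [LL] uses it when the singular set is finite. In our examples the singular set consists of a few circles or $2$-tori.

## 2. Three standard facts

Put $T=(L\otimes\mathbb R)/L$. The Borel construction of $T$ is a classifying space for $\Gamma_L$, so $H^*(\Gamma_L;A)=H^*_G(T;A)$. Let $\beta$ generate $H^2(G)$, and put $\nu=\sum_{g\in G}g$.

**(F1) Singular set.** *Let $G$ be a cyclic $p$-group, $C$ its subgroup of order $p$, and $S=T^C$. Then $H^k_G(T;A)\to H^k_G(S;A)$ is bijective for $k>n$ and surjective for $k=n$.*

Indeed, $G$ acts freely off $S$. So $H^*_G(T,S;A)$ is the cohomology of the $n$-dimensional pair $(T/G,S/G)$ with local coefficients. We keep the notation $C,S$ throughout.

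**(F2) Monomial lattices.** Call $N$ *monomial* if $G$ permutes a basis of $N$ up to sign. *In that case*
$$H^k(\Gamma_{L\oplus N};A)\cong\bigoplus_jH^{k-j}(\Gamma_L;\Lambda^jN^*\otimes A).$$
*In particular, taking $L=0$, the pair $(N,A)$ is good.*

The left side is the $\Gamma_L$-equivariant cohomology of the torus of $N$. Give this torus the product cell structure, with two cells in each circle. The group permutes the cells, and the cellular chain complex is $\Lambda^*N$ with zero differential. The formula follows [Br, VII.7].

**(F3) Cyclic cohomology.** *For a lattice $M$ and $i>0$, the group $H^i(G;M)$ is the torsion subgroup of the coinvariants $M_G$ if $i$ is odd, and is $M^G/\nu M$ if $i$ is even.*

These are the torsion subgroups of the cokernels of $x-1$ and $\nu$. Transposing a matrix preserves its elementary divisors, so $M$ and $M^*$ have isomorphic cohomology. We also use $\Lambda^{n-j}L\cong(\Lambda^jL)^*\otimes\Lambda^nL$.

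## 3. Proof of Theorem 1

The vectors $e_1=(1,0,0,1)$, $e_2=(0,1,0,1)$, $e_3=(0,0,1,1)$, $e_4=(0,0,0,2)$ form a basis of $D$, and
$$xe_1=e_2,\qquad xe_2=e_4-e_1,\qquad xe_3=e_4-e_3,\qquad xe_4=e_4.$$
These are the rows of the matrix [PP, (3.1)], and this is the action used in the resolution there. The columns give the dual lattice $D^*$, which turns out to be good (§6).

### 3.1 The conjecture is false

A point $(a,b,c,d)$ of $T$ is fixed by $x^2$ exactly when $(2a,2b,0,0)\in D$, that is, when $(a,b)\equiv(0,0)$ or $(\frac12,\frac12)$ modulo $\mathbb Z^2$. Hence
$$S=T_0\sqcup(s+T_0),\qquad s=(\tfrac12,\tfrac12,\tfrac12,0),$$
where $T_0$ is the image of the $(c,d)$-plane. Since $xs-s=(-1,0,-1,0)\in D$, the point $s$ is $G$-fixed. So the two components are isomorphic $G$-spaces.

The lattice of $T_0$ has the basis $(0,0,\pm1,1)$, whose two vectors $x$ interchanges. By (F2) and Shapiro's lemma,
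$$H^k_G(T_0)=H^k(G)\oplus H^{k-1}(C)\oplus H^{k-2}(G;\mathbb Z^-).$$
Thus, for $k\ge3$,
$$H^k_G(S)=\mathbb Z_4^2\quad(k\text{ even}),\qquad H^k_G(S)=\mathbb Z_2^4\quad(k\text{ odd}).\tag{1}$$
By (F1), this is $H^k(\Gamma_D)$ for $k\ge5$.

The relations of $D_G$ are $e_1=e_2$ and $e_4=2e_1=2e_3$, so $D_G=\mathbb Ze_1\oplus\mathbb Z_2$. By (F3), $E^6(D)$ has the direct summand $H^5(G;D^*)=\mathbb Z_2$. But $H^6(\Gamma_D)=\mathbb Z_4^2$ has no such summand. **So $D$ is bad.**

The rest of this section finds the exact groups.

### 3.2 The groups $E^k(D)$

Write $e_{ij}=e_i\wedge e_j$. Then $x$ acts by
$$e_{12}\mapsto e_{12}+e_{24},\qquad e_{13}\mapsto e_{24}-e_{23},\qquad e_{23}\mapsto e_{13}-e_{14}+e_{34},$$
$$e_{14}\mapsto e_{24},\qquad e_{24}\mapsto-e_{14},\qquad e_{34}\mapsto-e_{34}.$$
The relations of the coinvariants are $e_{14}=e_{24}=0$, $e_{13}=-e_{23}$, $e_{34}=2e_{23}$ and $2e_{34}=0$. So $(\Lambda^2D)_G=\mathbb Ze_{12}\oplus\mathbb Z_4$. Each of $\nu e_1=2e_4$ and $\nu e_{12}=2(2e_{12}+e_{24}-e_{14})$ is twice a primitive vector.

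Next, $\Lambda^4D=\mathbb Z^-$. The map $(a,b,c,d)\mapsto(b,a,d,c)$ conjugates $x$ to $-x$, so $\Lambda^3D\cong D^*\otimes\mathbb Z^-\cong D^*$. Now (F3) gives $H^i(G;\Lambda^jD^*)$:

| | $j=0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| $i=0$ | $\mathbb Z$ | $\mathbb Z$ | $\mathbb Z$ | $\mathbb Z$ | $0$ |
| $i$ odd | $0$ | $\mathbb Z_2$ | $\mathbb Z_4$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| $i>0$ even | $\mathbb Z_4$ | $\mathbb Z_2$ | $\mathbb Z_2$ | $\mathbb Z_2$ | $0$ |

Hence $E^k(D)=\mathbb Z_4\oplus\mathbb Z_2^3$ for $k\ge4$.

### 3.3 Degrees at most four

*Degree 4.* The space $(T\setminus S)/G$ is a connected $4$-manifold. So $H^4_G(T,S)=H^4_c((T\setminus S)/G)$ is cyclic, with a generator supported near any chosen point. Choose this point in the image of a small invariant ball $O$ about $0$. Then the image of the generator in $H^4_G(T)$ comes from $H^4_G(T,T\setminus O)$. By the Thom isomorphism, that group is $H^0(G;\mathbb Z^-)=0$. So the surjection $H^4_G(T)\to H^4_G(S)=\mathbb Z_4^2$ is bijective.

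*Degrees at most 2.* The first line of the table gives the ranks in all degrees. The torsion of $H^2(\Gamma_D)$ is that of $H_1(\Gamma_D)=D_G\oplus G$, namely $\mathbb Z_2\oplus\mathbb Z_4$.

*Degree 3.* The map $H^3(\Gamma_D)\to H^3_G(S)=\mathbb Z_2^4$ has cyclic cokernel. So $H^3(\Gamma_D)$ needs at least three generators, and its torsion is not cyclic. This torsion is an extension of $E_\infty^{1,2}\subseteq\mathbb Z_4$ by a group of order at most $2$. It remains to show that $E^{1,2}_\infty=\mathbb Z_4$. No differential hits the bottom row, because $\Gamma_D\to G$ splits. So it suffices to show that $E_2^{3,1}=\mathbb Z_2$ survives.

Define a character $\Gamma_D\to\mathbb Q/\mathbb Z$ by $(a,b,c,d)\mapsto c/2$ and $x\mapsto0$. It gives a torsion class $\chi\in H^2(\Gamma_D)$. The character is trivial on the stabilizer of $0$ and nontrivial on that of $s$. So $\beta\chi$ has different restrictions to these two fixed points, and does not come from $H^4(G)$. It has filtration at least $3$, so $E^{3,1}_\infty\ne0$. ∎

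## 4. High degrees suffice

For finite abelian groups, write $X\preceq Y$ if $|X/qX|\le|Y/qY|$ for all $q\ge1$. These numbers determine a group and multiply under direct sums. So if $X_i\preceq Y_i$ for all $i$ and $\bigoplus X_i\cong\bigoplus Y_i$, then $X_i\cong Y_i$ for all $i$.

Every subquotient of $Y$ is $\preceq Y$. For $X'\subseteq X$ we have $X\preceq X'\oplus X/X'$. If the two sides are isomorphic, then $X'$ is *pure*, meaning that $X'\cap qX=qX'$ for all $q$.

It follows that $H^k(\Gamma_L;A)\preceq E^k(L;A)$ for $k>n$. Let $F_j\subseteq H^k(\Gamma_L;A)$ be the filtration step made of rows $0,\dots,j$ of the spectral sequence.

**Lemma 5.**

*(a) If $H^k(\Gamma_L;A)\cong E^k(L;A)$ for all large $k$, then $(L,A)$ is good, the spectral sequence collapses, and each $F_j$ is pure in large degrees.*

*(b) If $L\oplus N$ is good, then so is $(L,A)$ for every direct summand $A$ of any $\Lambda^jN^*$. In particular, $L$ is good.*

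*(c) If $L$ is good for the Sylow $p$-subgroup of $G$, then $H^k(\Gamma_L)_{(p)}\cong E^k(L)_{(p)}$ for all $k$.*

*Proof.* (a) Comparing orders shows that all differentials vanish in large degrees. Multiplication by $\beta$ commutes with the differentials and is bijective on $E_2^{i,j}$ for $i>0$. A nonzero differential on the earliest page that has one would therefore recur in large degrees. So the sequence collapses.

For large $k$ we have
$$H^k\preceq F_j\oplus H^k/F_j\preceq\operatorname{gr}F_j\oplus\operatorname{gr}(H^k/F_j)=E^k\cong H^k.$$
Hence $F_j$ is pure and $F_j\cong\operatorname{gr}F_j$. For arbitrary $k$, multiplication by $\beta^t$ maps $F_{k-1}H^k$ isomorphically onto $F_{k-1}H^{k+2t}$. Taking $t$ large gives $F_{k-1}H^k\cong\bigoplus_{i>0}E_2^{i,k-i}$. The remaining quotient $E_2^{0,k}$ is free, so it splits off.

(b) For large $k$, the spectral sequence of $N\to\Gamma_{L\oplus N}\to\Gamma_L$ gives
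$$H^k(\Gamma_{L\oplus N})\preceq\bigoplus_jH^{k-j}(\Gamma_L;\Lambda^jN^*)\preceq\bigoplus_jE^{k-j}(L;\Lambda^jN^*)=E^k(L\oplus N).$$
If the two ends are isomorphic, the second inequality is an isomorphism summand by summand. Apply (a).

(c) The $p$-local spectral sequence for $G$ is a direct summand of that for the Sylow subgroup $G_p$, namely its $G/G_p$-invariant part. Again isomorphism in large degrees passes to summands, and the proof of (a) applies. ∎

## 5. Proof of Theorem 2

Suppose $G$ permutes some circles transitively, and the stabilizer of one circle acts on it by rotations, with kernel $K$. Then the Borel construction is a classifying space for $\mathbb Z\times K$. In particular,
$$\text{such an orbit of circles has } H^k_G\cong\mathbb Z_{|K|}\text{ for all }k\ge2.\tag{2}$$

Let $m=p^2$ and $g=(x-1)\Phi_{p^2}(x)$. Put $L=\mathbb Z[x]/(g)$ and $I=\mathbb Z[x]/(\Phi_p)=\mathbb Z[\zeta_p]$. We claim that $(L,I)$ is bad.

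Since $L^C=L^G$ has rank one, $S$ is a union of parallel circles, each rotated by its stabilizer. So $H^k_G(S;I)$ is a sum of groups $H^k(\mathbb Z\times K;I)$ with $K=C$ or $K=G$. In both cases the groups $H^i(K;I)$ with $i>0$ are killed by $p$, and they vanish for one parity of $i$. By the Wang sequence and (F1), $p$ kills $H^k(\Gamma_L;I)$ for large $k$.

On the other hand, the exact sequence $0\to I\xrightarrow{g}\mathbb ZG\to L\to0$ gives
$$H^1(G;L^*\otimes I)=\operatorname{Ext}^1_{\mathbb ZG}(L,I)=I/gI=\mathbb Z[\zeta_p]/\big(p(\zeta_p-1)\big).$$
This group is not killed by $p$, and it is a summand of $E^k(L;I)$ for every even $k\ge2$. This proves the claim. By Lemma 5(b), the faithful lattice $L_0=L\oplus I^*$, of rank $p^2$, is bad.

Now let $G$ be any cyclic group with a subgroup $H$ of order $p^2$, and put $M=\operatorname{Ind}_H^GL_0$. If the faithful lattice $M\oplus\mathbb Z[G/H]$ were good, then $(M,\mathbb Z[G/H])$ would be good. By Shapiro's lemma, $M$ would be good over $H$. So would its summand $L_0$, a contradiction. The square-free case is [AGPP, 4.2]. ∎

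For $p=2$, the claim says that $(B,\mathbb Z^-)$ is bad.

## 6. Proof of Theorem 3

Throughout this section $k$ is large, which suffices by Lemma 5(a).

### 6.1 The lattices $B$ and $P^+$ are good, and $P^-$ is bad

Let $m=2r$ with $r=2$ or $4$. Realize $\mathbb Z[x]/((x^r+1)(x\mp1))$ as the vectors of even coordinate sum in $\mathbb Z^{r+1}$, with generator $(1,0,\dots,0,1)$ and action
$$x(v_1,\dots,v_r,t)=(-v_r,v_1,\dots,v_{r-1},\pm t).$$
Then $S$ consists of circles $\{v\}\times\mathbb R/2\mathbb Z$, one for each binary word $2v$ of even weight. The generator $x$ shifts these words cyclically. Changing a coordinate $-\frac12$ back to $\frac12$ adds $1$ to $t$.

For the sign $+$, the orbits and the orders of the point stabilizers are therefore:

| word | $00$ | $11$ | $0000$ | $1111$ | $1010$ | $1100$ |
|---|---|---|---|---|---|---|
| order | $4$ | $2$ | $8$ | $4$ | $2$ | $2$ |

By (2),
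$$H^k(\Gamma_B)=\mathbb Z_4\oplus\mathbb Z_2,\qquad H^k(\Gamma_{P^+})=\mathbb Z_8\oplus\mathbb Z_4\oplus\mathbb Z_2^2.$$

Both lattices have odd rank and determinant $1$. Pairing row $j$ with row $n-j$ gives
$$E^k(L)=\bigoplus_{j<n/2}\big(H^1(G;\Lambda^jL)\oplus H^2(G;\Lambda^jL)\big).$$
The term $j=0$ is $\mathbb Z_{2r}$. The term $j=1$ is $\mathbb Z_r$, because $L_G=\mathbb Z$ and $\nu$ sends the generator to $r\cdot(0,\dots,0,2)$. Thus $B$ is good.

For $P^+$ there remains the term $X$ with $j=2$. Put $W=\mathbb Z[x]/(x^4+1)$. Rationally $\Lambda^2P^+\cong\Lambda^2W\oplus W$. Here $\Lambda^2W$ is the permutation lattice on the orbits of $1\wedge x$ and $1\wedge x^2$, whose stabilizers have orders $2$ and $4$. So $(\Lambda^2P^+)_G$ has rank $2$. The Herbrand quotient $|H^2|/|H^1|$ depends only on the rational representation, and equals $2\cdot4\cdot\frac12=4$.

The coinvariants are generated by the classes $w_i$ of $1\wedge x^i$ for $1\le i\le4$. Wedging the relation $x^5-x^4+x-1=0$ with $x^2$ and with $x$ gives $w_3=w_1$ and $w_4=0$. So the coinvariants are free, $H^1=0$, and $|X|=4$. The inequality $H^k\preceq E^k$ now forces $X=\mathbb Z_2^2$. Thus $P^+$ is good.

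For $P^-$, the generator reflects the circles $0000$ and $1111$. By (F2), each contributes $\mathbb Z_8\oplus\mathbb Z_2$ in even degrees. The other two orbits still contribute $\mathbb Z_2$ each, since the action of $x^2$ is unchanged. So $H^k(\Gamma_{P^-})=\mathbb Z_8^2\oplus\mathbb Z_2^4$ for even $k$. But $E^k(P^-)$ has the summand $(P^-)_G=\mathbb Z_4$. Thus $P^-$ is bad.

### 6.2 The pair $(D^*,A)$ is good for $A=\mathbb Z$ and $A=\mathbb Z^-$

The table in §3.2 gives $E^k(D^*;A)=\mathbb Z_4\oplus\mathbb Z_2^3$, since twisting by $\mathbb Z^-$ only exchanges $j$ and $4-j$.

We have $D^*=\mathbb Z^4+\mathbb Z(\frac12,\frac12,\frac12,\frac12)$. So $S$ consists of two copies of the torus $\mathbb R^2/\mathbb Z^2$ with coordinates $(c,d)$, lying over $(a,b)=(0,0)$ and $(\frac12,0)$.

On the first, $x(c,d)=(-c,d)$. By (F2), it contributes $\mathbb Z_4\oplus\mathbb Z_2$.

On the second, $x(c,d)=(\frac12-c,d+\frac12)$. This is a free involution whose quotient is a Klein bottle $Y$. The map $\pi_1Y\to G/C$ factors through $\mathbb Z$, by taking the displacement in $d$, so it lifts to $G$. The Borel construction is therefore homotopy equivalent to $Y\times BC$. It contributes $\bigoplus_{i>0}H^{k-2i}(Y;\mathbb Z_2)=\mathbb Z_2^2$.

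The total is $\mathbb Z_4\oplus\mathbb Z_2^3$, as required.

### 6.3 The list

Square-free orders give good lattices [AGPP, 4.2]. In rank at most $5$, the only other orders are $4$, $8$ and $12$.

**Order 4.** There are nine indecomposable lattices, by the classification of Berman and Gudivok reproduced in [AGPP, §5]. Six of them are $\mathbb Z$, $\mathbb Z^-$, $R$, $\mathbb Z[i]$, the augmentation ideal and $\mathbb ZG$. All sums of these six are good [AGPP, 5.1].

The other three have ranks $3,4,4$, and they are $B$, $D$ and $D^*$. Indeed, $B$ is indecomposable because $B/(2,x-1)B=\mathbb Z_2$. The lattices $D$ and $D^*$ are given by the listed matrix $\rho_9$ and its transpose. They are not free, and they are not isomorphic, because only one of them is good.

It remains to consider $L_0\oplus N$, where $L_0\in\{B,D,D^*\}$ and $N$ has rank at most $2$. Such an $N$ is monomial, and its exterior powers are sums of $\mathbb Z$, $\mathbb Z^-$, $R$ and $\mathbb Z[i]$. The last two are induced from $C$, and every lattice over a group of order $2$ is monomial. So $(L_0,R)$ and $(L_0,\mathbb Z[i])$ are good, by Shapiro's lemma and (F2).

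Now (F2) and Lemma 5(b) give the following.

- $D\oplus N$ is always bad.
- $D^*\oplus N$ is always good.
- $B\oplus N$ is bad exactly when some exterior power of $N$ has a summand $\mathbb Z^-$. This means that $N$ is $\mathbb Z^-$, $\mathbb Z^-\oplus\mathbb Z$, $\mathbb Z^-\oplus\mathbb Z^-$ or $R$.

**Order 8.** Since $\mathbb Z[\zeta_8]$ is a principal ideal domain, the kernel of $x^4+1$ on $L$ is $W$. The quotient is $0$, $\mathbb Z$ or $\mathbb Z^-$. Split extensions are monomial, hence good. Both $\operatorname{Ext}^1_{\mathbb ZG}(\mathbb Z,W)$ and $\operatorname{Ext}^1_{\mathbb ZG}(\mathbb Z^-,W)$ have order $2$. So the only other lattices are $P^+$ and $P^-$, which were treated in §6.1.

**Order 12.** Write $G=C_4\times C_3$. We show that $L$ is good. By Lemma 5(c), only the prime $2$ matters. We may therefore replace $L$ by the odd-index sublattice $L_1\oplus L_2$, where $L_1=L^{C_3}$ and $L_2$ is the kernel of the norm of $C_3$.

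Either $L_2\cong\mathbb Z[i]^2$ over $C_4$ and $L_1$ has rank at most $1$, or $L_2$ has rank $2$ and $C_4$ acts on it by scalars. By the order $4$ case and Lemma 5(c), we are done unless $L_1=B$ and $L_2$ has rank $2$.

In that case use the split extension $L_2\rtimes C_3\to\Gamma_L\to B\rtimes C_4$. The $2$-local cohomology of the kernel is $\mathbb Z_{(2)}$ in degrees $0$ and $2$, with trivial action, and zero otherwise. The section splits off the bottom row. So, $2$-locally,
$$H^k(\Gamma_L)\cong H^k(B\rtimes C_4)\oplus H^{k-2}(B\rtimes C_4)\cong E^k(B)\oplus E^{k-2}(B)\cong E^k(L).$$

Finally, the eight bad lattices are distinguished by the eigenvalues of $x$, the lattice $L^C$ and the group $L_G$. These invariants are unchanged by automorphisms of $G$, so the eight crystallographic groups are pairwise non-isomorphic. ∎

## 7. Proof of Theorem 4

### 7.1 Order nine in dimension eight

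Let bars denote the ring maps $\mathbb Z[\zeta_9]\to\mathbb Z_3$ and $\mathbb Z[\zeta_3]\to\mathbb Z_3$ that send the roots of unity to $1$. Let $L$ be the ring
$$L=\{(a,b)\in\mathbb Z[\zeta_9]\times\mathbb Z[\zeta_3]:\bar a=\bar b\},\qquad x=(\zeta_9,\zeta_3).$$
Fix a large even $k$ and put $H=H^k(\Gamma_L)=H^k_G(S)$. We use Lieberman's trick: doubling on $T$ induces an operator $\sigma$ on $H$, which acts on row $j$ as multiplication by $2^j$.

The identity component $T_0$ of $S$ is a $2$-torus on which $x$ is a rotation of order $3$, with three fixed points. The group $T^G=(x-1)^{-1}L/L$ has order $\Phi_9(1)\Phi_3(1)=9$, so there is a fixed point outside $T_0$. Also $3$ kills $T^G$, because $3/(x-1)\in L$, and $3$ kills $\pi_0S=H^1(C;L)$.

**Step 1: $\sigma^2$ fixes every element of $H$ killed by $3$.**

Each component of $S$ has the form $y+T_0$ with $3y=0$. If the component is $G$-stable, we can take $y\in T^G$, because $x-1$ is surjective on $T_0$. Translation by $y$ commutes with multiplication by $4$. So, compatibly with $\sigma^2$, the group $H$ is a sum of copies of $H^k_C(T_0)$ and $H^k_G(T_0)$.

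On $H^k_C(T_0)=\bigoplus_j H^j(T_0)\otimes H^{k-j}(C)$, the operator $\sigma^2$ is the identity. Next, $H^k_G(T_0)=H^k(G)\oplus H'$, where $H'$ is the kernel of restriction to $0$. Rows $1$ and $2$ give an exact sequence
$$0\to\mathbb Z_3\to H'\to\mathbb Z_9\to0,$$
and $9H'=0$ by transfer. So the subgroup of $H'$ killed by $3$ is $\mathbb Z_3+3H'$. The operator $\sigma^2-1$ kills $\mathbb Z_3$ and acts on $\mathbb Z_9$ as $15$. Its image therefore lies in $\mathbb Z_3+3H'$, so it also kills $3H'$.

**Step 2: if $L$ is good, then $H^2(G;\Lambda^2L)$ has an element of order $9$.**

Let $u\in H$ be $\beta^{k/2}$ on $T_0$ and $0$ on the other components. Then $\sigma u=u$. Let $j$ be least with $3u\in F_j$. We have $j>0$, because $3u$ has different restrictions to two fixed points.

By purity (Lemma 5(a)), $3u=3u'$ for some $u'\in F_j$. The image of $u'$ in $F_j/F_{j-1}=H^{k-j}(G;\Lambda^jL^*)$ has order $9$. Since $\sigma$ fixes $3u'$, we get $2^j\equiv1\pmod3$. By Step 1, $\sigma^2$ fixes $u'-u$ and hence $u'$, so $4^j\equiv1\pmod9$. As $0<j\le8$, this forces $j=6$. Finally, $\Lambda^6L^*\cong\Lambda^2L$.

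**Step 3: $3$ kills $H^2(G;\Lambda^2L)$.**

Let $v\in(\Lambda^2L)^G$. It suffices to show that $3\mid\varphi(v)$ for every invariant integral alternating form $\varphi$ on $L$. Indeed, if $3v\notin\nu\Lambda^2L$, choose a rational linear form $\psi$ that is integral on $\nu\Lambda^2L$ but not on $3v$. Then $\varphi=\psi\circ\nu$ has $\varphi(v)=3\psi(3v)\notin3\mathbb Z$.

The two factors of $L\otimes\mathbb Q$ are orthogonal for any invariant $\varphi$. Put $\varepsilon=(0,1)$. Given $(a,b)\in L$, choose an integer $t$ with $\bar t=\bar b$. Then
$$\varphi(\varepsilon,(a,b))=\varphi(\varepsilon,(0,b-t))=\varphi((1,1),(0,b-t))\in\mathbb Z.$$
Since $3\varepsilon\in L\setminus3L$, the form $\varphi$ is degenerate modulo $3$. So the composite $\theta:L\xrightarrow{\varphi}L^*\xrightarrow{v}L$ has determinant divisible by $3$.

As $\theta$ commutes with $x$, it is multiplication by $\theta(1)=(a,b)\in L$. Its characteristic polynomial is therefore $(X-\bar a)^8$ modulo $3$. Hence $\bar a=0$, and $3$ divides $\operatorname{tr}\theta=\pm2\varphi(v)$.

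Steps 2 and 3 show that $L$ is bad.

### 7.2 The Calabi–Yau lattices

The lattice $P^-\oplus\mathbb Z^-$ is bad by §6.1 and Lemma 5(b).

The other lattice is $L=B\otimes\mathbb Z[\zeta_3]$, with $G=C_4\times C_3$ acting factorwise. For large odd $k$, the $2$-part of $H^k(\Gamma_L)$ is $H^k_{C_4}(S)^{C_3}$. Here $S$ is the square of the singular set for $B$, so it consists of four $2$-tori.

The identity component $T_0$ contributes the $C_3$-invariants of $H^1(T_0)\otimes\mathbb Z_4$, which vanish. On each of the other three components, the generator of $C_4$ is a translation of order $2$. Each gives $H^k(\mathbb Z^2\times C_2)$, which is killed by $2$. So $H^k(\Gamma_L)$ has no element of order $4$.

The determinant over $\mathbb Z[\zeta_3]$ is a $G$-invariant map $\Lambda^3L\to\mathbb Z[\zeta_3]$. It sends $\nu\Lambda^3L$ into $12\,\mathbb Z[\zeta_3]$. The sum of the three $C_3$-translates of a generator of $\Lambda^3B$ is $G$-invariant and has determinant $\pm3$. So $H^2(G;\Lambda^3L)$ has an element of order $4$, and hence so does $E^k(L)$. Thus $L$ is bad. ∎
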